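\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ET}{\E^{\widehat\Theta}}

\title{A short proof of the quartic lower bound for the\\
effective mass of the Fr\"ohlich Polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the effective mass of the Fr\"ohlich Polaron obeys
$m(\alpha)\geq 10^{-10}\alpha^4$ at every coupling $\alpha>0$. A lower bound of
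this order was first established by Bazaes, Mukherjee, Sellke and Varadhan.

Like theirs, our proof writes the Polaron measure as a mixture of Gaussian
measures indexed by collections of intervals. The rest of the argument is one
inequality, found by inserting a single interval into the collection, and used
twice. No correlation inequality, large deviation estimate, infinite-volume
measure or property of the Pekar functional is needed.

\medskip\noindent
\emph{MSC:} 60J65, 60G55, 81S40.\quad
\emph{Keywords:} Fr\"ohlich Polaron, effective mass, strong coupling, point processes.
\end{abstract}

\section{Introduction and main result}

An electron in a polar crystal distorts the lattice around it. It has to carry
this distortion along when it moves, and so it behaves like a heavier particle.
In Fr\"ohlich's model with coupling $\alpha>0$, the system at total momentum
$P\in\R^3$ is described by the operator
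\[
H_P=\frac12(P-P_f)^2+N+\frac{\sqrt\alpha}{\sqrt2\,\pi}
\int_{\R^3}\frac{a_k+a_k^*}{|k|}\,\d k ,
\]
defined as a quadratic form on the bosonic Fock space over $L^2(\R^3)$. Here $N$
is the number operator and $P_f$ is the field momentum. The function
$E_\alpha(P)=\inf\operatorname{spec}(H_P)$ is radial and is analytic near the
origin (see \cite{DS20}). The \emph{effective mass} $m(\alpha)$ is defined by
\begin{equation}\label{def-m}
E_\alpha(P)-E_\alpha(0)=\frac{|P|^2}{2m(\alpha)}+o(|P|^2),\qquad P\to0 .
\end{equation}

As $\alpha\to\infty$, the energy $E_\alpha(0)$ behaves like $-\alpha^2$ times
Pekar's variational constant \cite{DV83,LT97}. For the mass, Landau and Pekar
\cite{LP48}, and later Spohn \cite{S87}, predicted growth of order $\alpha^4$.
The main theorem of Bazaes, Mukherjee, Sellke and Varadhan
\cite[Theorem 1.1]{BMSV} is that $m(\alpha)\geq\overline C\alpha^4$ for some
$\overline C>0$ and all $\alpha\geq1$. The purpose of this article is to give a
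short proof of that theorem, with an explicit constant.

\begin{theorem}\label{thm}
For every $\alpha>0$,
\[
\frac{m(\alpha)}{\alpha^4}\geq 10^{-10}.
\]
\end{theorem}

\subsection{Background: the path measure and earlier bounds.}

Let $\P$ be the law of three-dimensional Brownian motion on $[0,T]$, started at
the origin. The \emph{Polaron measure} is the probability measure
\begin{equation}\label{def-polaron}
\widehat\P_{\alpha,T}(\d\omega)=\frac1{Z_{\alpha,T}}
\exp\bigg(\alpha\iint_{0\leq s<t\leq T}
\frac{\e^{-(t-s)}}{|\omega(t)-\omega(s)|}\,\d s\,\d t\bigg)\P(\d\omega).
\end{equation}
Two standard facts, going back to Feynman \cite{F55}, connect it with $H_P$. They
are the only results on the Polaron that we use without proof. If $\Omega$ denotes
the Fock vacuum, then $Z_{\alpha,T}<\infty$ and, for all $\alpha,T>0$ and
$P\in\R^3$,
\begin{align}
\langle\Omega,\e^{-TH_P}\Omega\rangle
&=Z_{\alpha,T}\,\E^{\widehat\P_{\alpha,T}}\big[\e^{-\mathrm iP\cdot\omega(T)}\big],
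\label{FK}\\
E_\alpha(0)&=-\lim_{T\to\infty}\frac1T\log Z_{\alpha,T}. \label{free-energy}
\end{align}
The first is the Feynman--Kac formula. The second follows from it at $P=0$,
because $H_0$ has a ground state that is not orthogonal to $\Omega$. See
\cite{DS20}, and \cite[Section 1]{P23} and \cite[Section 1]{BP23} for statements
in the present normalization.

Spohn \cite{S87} related $1/m(\alpha)$ to the diffusion constant of the path under
\eqref{def-polaron}. Mukherjee and Varadhan \cite{MV20} represented
\eqref{def-polaron} as a mixture of Gaussian measures, which led to a central
limit theorem for every $\alpha$ \cite{MV20,MV22,BP22}. Together with \cite{DS20},
this gives
\begin{equation}\label{mass-variance}
\frac1{m(\alpha)}=\sigma^2(\alpha):=\lim_{T\to\infty}\frac1{3T}\,
\E^{\widehat\P_{\alpha,T}}\big[|\omega(T)|^2\big].
\end{equation}

Lieb and Seiringer \cite{LS20} proved that $m(\alpha)\to\infty$. Betz and Polzer
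\cite{BP23} obtained the rate $\alpha^{2/5}$, and Sellke \cite{S24} reached
$\alpha^4/(\log\alpha)^6$ by repeated use of the Gaussian correlation inequality.
The logarithm was removed in \cite{BMSV}, which is the work closest to ours. There,
an FKG comparison and a confinement estimate show that the Gaussian mixture
typically contains many suitable intervals. An algorithm, analyzed with the
Hardy--Littlewood maximal inequality, then links these into order $\alpha^2$
disjoint chains. Later Brooks \cite{B26} proved by operator methods that
$m(\alpha)\geq m_{\rm LP}\alpha^4-C\alpha^{4-\varepsilon}$, where $m_{\rm LP}$ is
the Landau--Pekar constant. This matches the upper bound of Brooks and Seiringer
\cite{BS24}, which relies on \cite{P23}. Our argument does not give the constant
$m_{\rm LP}$, nor the description of the interval process at strong coupling that
is also contained in \cite{BMSV}.

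\subsection{An outline of the proof.}

In the representation of \cite{MV20}, the path is Gaussian once a random
collection $\xi$ of weighted intervals is given. Let $\widehat\Theta$ be the law
of $\xi$. Let $G(I,J)$ be the conditional covariance of the increments of one
coordinate over intervals $I$ and $J$, and put $r(I)=G(I,I)$. Let $\cD$ be the set
of intervals of length at most one. We have to bound the mean of $r([0,T])$, and
we do so in three steps. Below, $\lesssim$ hides numerical constants.

\medskip\noindent
\emph{Step 1 (Inserting an interval):} The variance $r(I)$ is an energy, to which
each interval of $\xi$ contributes one term. The mean of the sum of these terms
can be computed exactly by inserting one more interval $J$ into $\xi$. This gives,
for every $I$,
\begin{equation}\label{outline}
\ET\int_\cD\frac{G(I,J)^2}{r(J)^{3/2}}\,\d J\lesssim\frac1\alpha\,\ET[r(I)].
\end{equation}

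\noindent
\emph{Step 2 (Short intervals):} We integrate \eqref{outline} over $I\in\cD$. By
the symmetry of $G$ and a one-dimensional interpolation inequality,
$r(J)^3\lesssim\int_\cD G(I,J)^2\,\d I$ for every $\xi$ and every $J\in\cD$. So the
average of $r^{3/2}$ is at most a constant times $\alpha^{-1}$ times the average
of $r$. By H\"older's inequality, the average of $r^{3/2}$ is $O(\alpha^{-3})$.

\medskip\noindent
\emph{Step 3 (The whole time interval):} We apply \eqref{outline} with $I=[0,T]$.
Up to a boundary term, $r(I)$ equals $2\int_\cD G(I,J)\,\d J$. The Cauchy--Schwarz
inequality then bounds the diffusion constant by a constant times
$\alpha^{-1}\cdot\alpha^{-3}$, with one factor from each of the previous steps.

\medskip
The individual tools are known. The energy identity in Step 1 is a form of the
variational formula for the variance in \cite{MV20}. The insertion is an instance
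of the Georgii--Nguyen--Zessin formula \cite{NZ79}, and its effect on $G$ is the
Sherman--Morrison formula. The dependence of the variance on the weight of a single
interval was already studied in \cite[Section 3]{BP23}. The interpolation
inequality in Step 2 is of Agmon type. Step 3 is an averaged counterpart of the
Cauchy--Schwarz argument along chains in \cite[Section 4]{BMSV}. To our knowledge,
the inequality \eqref{outline} and the way it closes on itself in Step 2 are new.
They take the place of the confinement estimate and the construction of chains.

\medskip\noindent
\textbf{Organization of the article:} Sections \ref{sec-insertion},
\ref{sec-short} and \ref{sec-proof} carry out Steps 1, 2 and 3, respectively.

\section{The Gaussian representation and insertion of an interval}
\label{sec-insertion}

Fix $\alpha>0$ and $T\geq1$. Let $\cI$ be the set of intervals $I=[s,t]$ with
$0\leq s<t\leq T$, equipped with the measure $\d I=\d s\,\d t$. We write
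\[
|I|=t-s,\qquad \Delta_If=f(t)-f(s),\qquad \cD=\{I\in\cI:|I|\leq1\}.
\]
Note that $\int_\cD\d I\leq T$.

\subsection{The representation and the main inequality.}

We first derive the representation of \cite{MV20}. For a finite, possibly empty,
sequence $\xi=((I_i,u_i))_{i=1}^n$ in $\cI\times(0,\infty)$, define the probability
measure
\[
\mathbf P_\xi(\d\omega)=\frac1{\Phi(\xi)}
\exp\Big(-\frac12\sum_{i=1}^nu_i^2|\Delta_{I_i}\omega|^2\Big)\P(\d\omega),
\]
where $\Phi(\xi)$ is the normalizing constant. Let
\[
\gamma(\d I\,\d u)=\alpha\sqrt{2/\pi}\;\e^{-|I|}\,\d I\,\d u .
\]
Since $|x|^{-1}=\sqrt{2/\pi}\int_0^\infty\e^{-u^2|x|^2/2}\,\d u$, the exponent in
\eqref{def-polaron} equals $\int\e^{-u^2|\Delta_I\omega|^2/2}\,\gamma(\d I\,\d u)$.
Expanding the exponential and using Tonelli's theorem, we get
\begin{equation}\label{mixture}
\widehat\P_{\alpha,T}=\int\mathbf P_\xi\,\widehat\Theta(\d\xi),\qquad
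\widehat\Theta(\d\xi):=\frac{\Phi(\xi)}{Z_{\alpha,T}\,n!}\,\gamma^{\otimes n}(\d\xi)
\quad\text{on sequences of length }n\geq0 .
\end{equation}
Comparing total masses shows that $\widehat\Theta$ is a probability measure.

Under $\mathbf P_\xi$, the three coordinates of $\omega$ are independent copies of
a centered Gaussian process. Denote the first by $X$, write $\mathbf E_\xi$ for
expectation under $\mathbf P_\xi$, and set
\[
G_\xi(I,J)=\mathbf E_\xi[\Delta_IX\,\Delta_JX],\qquad
r_\xi(I)=G_\xi(I,I),\qquad
h_{\xi,I}(t)=\mathbf E_\xi[X(t)\,\Delta_IX].
\]
We drop the subscript $\xi$ when no confusion can arise. We have $r(I)>0$, because
$\mathbf P_\xi$ is equivalent to $\P$, and
\begin{equation}\label{symmetry}
G(I,J)=\Delta_Jh_I=\Delta_Ih_J .
\end{equation}
The goal of this section is the following inequality.

\begin{prop}\label{prop-key}
Let $\kappa=\frac{15\e}{2}\sqrt{\pi/2}<26$. For every $I\in\cI$,
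\begin{equation}\label{key}
\ET\int_\cD\frac{G(I,J)^2}{r(J)^{3/2}}\,\d J\leq\frac\kappa\alpha\,\ET[r(I)].
\end{equation}
\end{prop}

\subsection{Two Gaussian computations.}

\begin{lemma}\label{lemma-energy}
For every $\xi$ and $I$, the function $h_I$ is continuous and piecewise affine, and
\begin{equation}\label{energy}
r(I)=\int_0^Th_I'(t)^2\,\d t+\sum_{i=1}^nu_i^2\,G(I,I_i)^2 .
\end{equation}
In particular,
\begin{equation}\label{apriori}
\|h_I'\|_{L^2[0,T]}\leq\sqrt{r(I)}\qquad\text{and}\qquad r(I)\leq|I| .
\end{equation}
\end{lemma}

\begin{proof}
Partition $[0,T]$ at the endpoints of $I,I_1,\dots,I_n$. Let $\cL$ be the
finite-dimensional space of continuous functions that vanish at $0$ and are affine
on each piece. Let $Y\in\cL$ agree with $X$ at the partition points. Under $\P$,
the process $X-Y$ consists of Brownian bridges independent of $Y$, and $Y$ has
density proportional to $\exp(-\frac12\int_0^Tf'^2)$ on $\cL$. The weight defining
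$\mathbf P_\xi$ depends on $X$ only through $Y$. So under $\mathbf P_\xi$ the
process $X-Y$ is still centered and independent of $Y$, and $Y$ has density
proportional to $\e^{-Q(f)/2}$, where
\[
Q(f)=\int_0^Tf'(t)^2\,\d t+\sum_{i=1}^nu_i^2(\Delta_{I_i}f)^2 .
\]
Hence $Y=\sum_kg_kf_k$, where $(f_k)$ is a $Q$-orthonormal basis of $\cL$ and the
$g_k$ are independent standard normal variables. Since $\Delta_IX=\Delta_IY$, we
obtain
\[
h_I=\sum_k(\Delta_If_k)\,f_k\in\cL,\qquad Q(h_I)=\sum_k(\Delta_If_k)^2=r(I).
\]
By \eqref{symmetry} this is \eqref{energy}, and the first bound in \eqref{apriori}
follows. The second follows from $r(I)=\int_Ih_I'\leq\sqrt{|I|\,r(I)}$.
\end{proof}

\begin{lemma}\label{lemma-insert}
Let $\xi^+$ be the sequence $\xi$ with one more entry $(J,u)$ appended. Then, for
every $I$,
\[
\frac{\Phi(\xi^+)}{\Phi(\xi)}=\frac1{(1+u^2r_\xi(J))^{3/2}},\qquad
G_{\xi^+}(I,J)=\frac{G_\xi(I,J)}{1+u^2r_\xi(J)} .
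\]
\end{lemma}

\begin{proof}
Put $r=r_\xi(J)$ and $B=\Delta_JX$. Passing from $\mathbf P_\xi$ to
$\mathbf P_{\xi^+}$ reweights the first coordinate by $\e^{-u^2B^2/2}$, and the
other two in the same way. Each of these three independent weights has mean
$(1+u^2r)^{-1/2}$, which gives the first formula. For the second, write
$\Delta_IX=r^{-1}G_\xi(I,J)\,B+A$, where $A$ is centered and independent of $B$
under $\mathbf P_\xi$. After reweighting, $A$ is still centered and independent of
$B$, while the variance of $B$ becomes $r/(1+u^2r)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-key}.}

We discard the integral in \eqref{energy} and average over $\xi$. Neither
$\Phi(\xi)$ nor $G_\xi$ depends on the order of the entries of $\xi$. So on
sequences of length $n$, the $n$ terms of the sum have the same integral under
$\widehat\Theta$. We keep $n$ times the last one and call the last entry $(J,u)$.
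Since $n/n!=1/(n-1)!$, the definition \eqref{mixture} and Lemma \ref{lemma-insert}
give
\begin{align*}
\ET[r(I)]&\geq\ET\sum_{i=1}^nu_i^2\,G_\xi(I,I_i)^2\\
&=\ET\int\frac{\Phi(\xi^+)}{\Phi(\xi)}\,u^2\,G_{\xi^+}(I,J)^2\,\gamma(\d J\,\d u)\\
&=\alpha\sqrt{\frac2\pi}\;\ET\int_\cI\e^{-|J|}\,G_\xi(I,J)^2
\int_0^\infty\frac{u^2\,\d u}{(1+u^2r_\xi(J))^{7/2}}\;\d J .
\end{align*}
All integrands are nonnegative, so the order of integration is immaterial. The
substitution $u\sqrt r=\tan\theta$ shows that
\[
\int_0^\infty\frac{u^2\,\d u}{(1+u^2r)^{7/2}}
=r^{-3/2}\int_0^{\pi/2}\sin^2\theta\cos^3\theta\,\d\theta=\frac2{15}\,r^{-3/2}.
\]
Restricting to $J\in\cD$, where $\e^{-|J|}\geq1/\e$, yields \eqref{key}. \qed

\section{The variance over short intervals}\label{sec-short}

In this section we show that $r(J)$ is at most of order $\alpha^{-2}$ on average
over $J\in\cD$.

\begin{prop}\label{prop-short}
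We have
\[
M:=\ET\int_\cD r(J)^{3/2}\,\d J\leq\Big(\frac{16\kappa}\alpha\Big)^3\,T .
\]
\end{prop}

The proof combines Proposition \ref{prop-key} with the following deterministic
bound.

\begin{lemma}\label{lemma-agmon}
For every $\xi$ and every $J\in\cD$,
\[
\int_\cD G(I,J)^2\,\d I\geq\frac{r(J)^3}{16}.
\]
\end{lemma}

\begin{proof}
Write $J=[s,t]$, $h=h_J$ and $r=r(J)$, so that $h(t)-h(s)=r$. Choose an interval
$K$ of length one with $J\subset K\subset[0,T]$, and let $c=\int_Kh$. The integral
of $|z-c|$ over any interval of length $r$ is at least $r^2/4$. Hence, by the
Cauchy--Schwarz inequality and \eqref{apriori},
\[
\frac{r^2}4\leq\int_{h(s)}^{h(t)}|z-c|\,\d z
=\int_s^t|h(v)-c|\,h'(v)\,\d v\leq\|h-c\|_{L^2(K)}\,\sqrt r .
\]
Every subinterval of $K$ belongs to $\cD$. So \eqref{symmetry} gives
\[
\int_\cD G(I,J)^2\,\d I\geq\frac12\int_K\int_K\big(h(b)-h(a)\big)^2\,\d a\,\d b
=\|h-c\|_{L^2(K)}^2\geq\frac{r^3}{16}. \qedhere
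\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-short}]
We apply Lemma \ref{lemma-agmon}, then \eqref{key} for each $I\in\cD$, and then
H\"older's inequality:
\[
\frac M{16}\leq\ET\int_\cD\int_\cD\frac{G(I,J)^2}{r(J)^{3/2}}\,\d J\,\d I
\leq\frac\kappa\alpha\,\ET\int_\cD r(I)\,\d I
\leq\frac\kappa\alpha\,M^{2/3}\,T^{1/3}.
\]
By \eqref{apriori} we have $0<M\leq T$, so we may divide by $M^{2/3}$.
\end{proof}

\section{Estimating the mean square displacement: Proof of Theorem \ref{thm}}
\label{sec-proof}

Theorem \ref{thm} will follow from a bound at finite $T$.

\begin{theorem}\label{thm-msd}
For all $\alpha>0$ and $T\geq1$,
\[
\frac13\,\E^{\widehat\P_{\alpha,T}}\big[|\omega(T)|^2\big]
\leq\bigg(\sqrt2+\frac{10^5\sqrt T}{\alpha^2}\bigg)^2 .
\]
\end{theorem}

\begin{proof}
Take $I=[0,T]$, and write $h=h_I$ and $R=r(I)=\int_0^Th'$. By \eqref{mixture}, the
left-hand side equals $\ET[R]$, which lies in $(0,T]$ by \eqref{apriori}.

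Let $w(t)$ be the measure of the set $\{J\in\cD:t\in J\}$. Then
$0\leq w(t)\leq\int_0^1\ell\,\d\ell=\frac12$, and $w(t)=\frac12$ when
$1\leq t\leq T-1$. Thus $\|1-2w\|_{L^2[0,T]}\leq\sqrt2$. Since $G(I,J)=\int_Jh'$,
Fubini's theorem and \eqref{apriori} give
\[
R-2\int_\cD G(I,J)\,\d J=\int_0^Th'(t)\big(1-2w(t)\big)\,\d t\leq\sqrt{2R}.
\]
We average over $\xi$, and use the Cauchy--Schwarz inequality followed by
\eqref{key}:
\begin{align*}
\ET[R]&\leq\sqrt{2\,\ET[R]}
+2\bigg(\ET\int_\cD\frac{G(I,J)^2}{r(J)^{3/2}}\,\d J\bigg)^{1/2}
\bigg(\ET\int_\cD r(J)^{3/2}\,\d J\bigg)^{1/2}\\
&\leq\sqrt{\ET[R]}\;\Big(\sqrt2+2\sqrt{\kappa M/\alpha}\Big).
\end{align*}
By Proposition \ref{prop-short},
$2\sqrt{\kappa M/\alpha}\leq128\kappa^2\alpha^{-2}\sqrt T$. Finally,
$128\kappa^2<128\cdot26^2<10^5$.
\end{proof}

Theorem \ref{thm} is now immediate from \eqref{mass-variance}. The following
deduction uses only \eqref{FK} and \eqref{free-energy}, and so avoids the central
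limit theorem. It rests on the same convexity as \cite[Theorem 1(ii)]{P23}; see
also \cite{P26}.

\begin{proof}[Proof of Theorem \ref{thm}]
Let $R=r([0,T])$ as above. Under $\mathbf P_\xi$, the vector $\omega(T)$ is centered
Gaussian with covariance $R$ times the identity. By the spectral theorem,
\eqref{FK}, \eqref{mixture} and Jensen's inequality,
\[
\e^{-TE_\alpha(P)}\geq\langle\Omega,\e^{-TH_P}\Omega\rangle
=Z_{\alpha,T}\,\ET\big[\e^{-|P|^2R/2}\big]
\geq Z_{\alpha,T}\,\e^{-|P|^2\ET[R]/2}.
\]
Take logarithms, divide by $T$ and let $T\to\infty$. Then \eqref{free-energy} and
Theorem \ref{thm-msd} give
\[
E_\alpha(P)-E_\alpha(0)\leq\frac{10^{10}}{\alpha^4}\cdot\frac{|P|^2}2
\qquad\text{for all }P\in\R^3 .
\]
Comparing with \eqref{def-m} as $P\to0$, we conclude that
$m(\alpha)\geq10^{-10}\alpha^4$.
\end{proof}

\end{document}
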